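\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cl}{{\rm cl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\up}{^{\uparrow}}

\title{Clumsy packings and the existence of designs in hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of edge-disjoint $d$-dimensional subcubes of the hypercube $Q_n$ is a \emph{clumsy packing} if it cannot be extended and is as small as possible subject to this. Axenovich, Kaufmann and Yuster showed that, for large $n$, the proportion of edges covered by such a packing is between $\Omega(\log d/(d2^d))$ and $O(1/\sqrt d)$. We prove that it equals $2^{-d}$ up to a factor polynomial in $d$.

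At the other extreme, we solve the perfect packing problem for faces of every dimension. Let $H$ be any fixed non-empty set of $r$-dimensional faces of a cube. We prove that, for large $n$, the $r$-dimensional faces of $Q_n$ can be partitioned into isometric copies of $H$ if and only if explicit divisibility conditions hold. This is the hypercube counterpart of the existence theorem for hypergraph designs.
\end{abstract}

\section{Introduction}\label{s:intro}

We write $||G||$ for the number of edges of a graph or hypergraph $G$. A collection of edge-disjoint copies of $H$ in $G$ is called an \emph{$H$-packing}. Among the packings to which no further copy can be added, those with the fewest members are called \emph{clumsy}, and their size is denoted by $\cl(G,H)$. A packing that covers every edge is \emph{perfect}. This paper treats both extremes in the hypercube $Q_n$.

Clumsy packings go back to work of Gy\'arf\'as, Lehel and Tuza \cite{GLT} on dominoes. Axenovich, Kaufmann and Yuster \cite{AKY} found the asymptotics of $\cl(K_n,H)$ for every $H$, but in the hypercube their bounds are exponentially far apart. Let $\kappa_d^-$ and $\kappa_d^+$ be the lower and upper limits, as $n\to\infty$, of the covered proportion $||Q_d||\,\cl(Q_n,Q_d)/||Q_n||$. It is shown in \cite{AKY} that
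\begin{equation}\label{e:aky}
\Omega\left(\frac{\log d}{d\,2^d}\right)\le\kappa_d^-\le\kappa_d^+\le O\left(\frac1{\sqrt d}\right)
\qquad\text{and}\qquad 0.3932\le\kappa_2^-\le\kappa_2^+\le\frac23\;.
\end{equation}
Our first theorem shows that the lower bound has the correct exponential rate.

\begin{theorem}\label{t:clumsy}
We have $\kappa_d^+=O(d^2/2^d)$. Consequently, both $\kappa_d^-$ and $\kappa_d^+$ equal $2^{-d+O(\log d)}$. Moreover, $\kappa_2^+\le 4/7$.
\end{theorem}

The lower bounds in (\ref{e:aky}) use only that the covered edges meet every $d$-dimensional subcube. Such transversals, and their vertex analogues, were studied by Alon, Krech and Szab\'o \cite{AKS}. Let $\gamma_d$ be the least number such that every hypercube has a vertex set of density at most $\gamma_d$ meeting all its $d$-dimensional subcubes. Ellis, Ivan and Leader \cite{EIL} discovered that $\gamma_d$ is exponentially small; see Alon \cite{Alon} and Peji\'c \cite{Pejic} for later work.

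A small transversal does not by itself give a small maximal packing. Giving each of its edges a separate cube loses a factor $||Q_d||$, and this makes even an optimal transversal useless. The new step towards Theorem \ref{t:clumsy} is a construction that avoids this loss.

\begin{theorem}\label{t:transfer}
For every $d\ge3$,
$$\kappa_d^+\le 3\gamma_{d-2}+d\,2^{d-1}\gamma_{d-2}^3\;.$$
\end{theorem}

Theorems \ref{t:clumsy} and \ref{t:transfer} are proved in Section \ref{s:clumsy}. The polynomial factor, and the constant for $d=2$, remain open.

\medskip
We turn to perfect packings. In large complete hosts, divisibility is the only obstacle. This was proved for graphs by Wilson \cite{W76}, for complete hypergraphs by Keevash \cite{Keevash}, and for arbitrary hypergraphs by Glock, K\"uhn, Lo and Osthus \cite{GKLO}. In the hypercube, Gruslys \cite{Gruslys} proved that the vertices can be partitioned into isometric copies of any fixed set whose size is a power of two, once the dimension is large. For edges, Offner \cite{Offner} found almost perfect packings with every fixed subgraph of a cube. Perfect packings are known for various trees and cycles; see \cite{AOT} for an account. Gruslys, Leader and Tan conjectured that every non-empty subgraph of a cube packs some $Q_n$ perfectly (see \cite{Gruslys}), and this was disproved by Bonamy, Morrison and Scott \cite{BMS}.

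Our second main result applies to faces of any dimension. An \emph{$r$-face} of $Q_n$ is an $r$-dimensional subcube, and its \emph{directions} are its $r$ free coordinates. Let $Q_n^{(r)}$ be the set of all $r$-faces. We identify the vertex set of $Q_n$ with $\F_2^n$ and denote the unit vectors by $e_1,\dots,e_n$. An \emph{isometric copy} of a non-empty set $H\subseteq Q_k^{(r)}$ is its image under a map $x\mapsto z+\sum_{s=1}^k x_se_{\nu(s)}$, where $z\in\F_2^n$ and $\nu:[k]\to[n]$ is injective. For $0\le i\le r$ define
\begin{align*}
a_i(H)&=\gcd\nolimits_{f\in Q_k^{(i)}}\ \big|\{h\in H:\ f\subseteq h\}\big|,\\
b_i(H)&=\gcd\nolimits_{I\subseteq[k],\,|I|=i}\ \big|\{h\in H:\ \text{the directions of $h$ include $I$}\}\big|.
\end{align*}
Call $Q_n$ \emph{$H$-divisible} if
\begin{equation}\label{e:div}
a_i(H)\ \Big|\ \binom{n-i}{r-i}\qquad\text{and}\qquad b_i(H)\ \Big|\ 2^{n-r}\binom{n-i}{r-i}\qquad\text{for all }0\le i\le r.
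\end{equation}
The right-hand sides count the $r$-faces of $Q_n$ that contain a given $i$-face and those that have $i$ given directions. Hence (\ref{e:div}) is necessary for a partition into isometric copies of $H$.

\begin{theorem}\label{t:design}
For every $r$ and every non-empty $H\subseteq Q_k^{(r)}$ there is an $n_0$ with the following property. For $n\ge n_0$, the set $Q_n^{(r)}$ can be partitioned into isometric copies of $H$ if and only if $Q_n$ is $H$-divisible.
\end{theorem}

\begin{corollary}\label{c:some}
Let $r\ge1$ and let $H\subseteq Q_k^{(r)}$ be non-empty. Some $Q_n^{(r)}$ with $n\ge r$ can be partitioned into isometric copies of $H$ if and only if $b_r(H)$ is a power of two. For every $H$, disjoint isometric copies of $H$ can cover a $1-o(1)$ proportion of $Q_n^{(r)}$.
\end{corollary}

Here and below, $1$ counts as a power of two. Both statements are proved in Section \ref{s:perfect}.

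The case $r=0$ of Theorem \ref{t:design} is the theorem of Gruslys. For $r=1$, the condition on $b_1(H)$ is the obstruction used in \cite{BMS}. For $r\ge2$ the problem contains classical design theory. Indeed, if $Q_n^{(r)}$ is partitioned into copies of $Q_k^{(r)}$, then the direction sets of the copies through a fixed vertex form a Steiner system with parameters $(n,k,r)$. Our proof accordingly uses the theorem of \cite{GKLO}.

\section{Clumsy packings in $Q_n$}\label{s:clumsy}

Recall that the copies of the graph $Q_d$ in $Q_n$ are exactly the $d$-dimensional subcubes. We first prove Theorem \ref{t:transfer}, then bound $\gamma_d$, and finally deal with $d=2$.

\subsection{From transversals to packings}

We shall use three families of cubes, each of which gives way to the next in cyclic order. The resulting packing misses an edge that we intend to cover essentially only when all three families compete for it. Fix $d\ge3$, write $\gamma=\gamma_{d-2}$, and let $n\to\infty$.

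\begin{lemma}\label{l:colour}
There are colourings $\chi_j:[n]\to[N]$, $j\in\Z_3$, with $N^2=o(n)$, and a set $J\subseteq[n]$ of size $o(n)$, such that every $d$-subset of $[n]\setminus J$ meets some colour class of some $\chi_j$ in one or two elements.
\end{lemma}
\begin{proof}
Let $N=\lceil\sqrt{n/\log n}\rceil$ and choose all colours independently and uniformly. If a $d$-set violates the conclusion, then each $\chi_j$ takes at most $d/3$ values on it. This has probability at most $(N^{d/3}(d/N)^d)^3=O(N^{-2d})$. So for some choice there are only $O(n^dN^{-2d})=O((\log n)^d)$ such sets. Let $J$ contain one element of each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:transfer}]
Take the colourings from Lemma \ref{l:colour} and let $\Pi_{j,c}=\chi_j^{-1}(c)$. Split each set $\Pi_{j,c}\cap\Pi_{j+1,c'}$ into sets of size $d$, called \emph{$j$-groups}, and a remainder of size less than $d$. Add all remainders to $J$. This adds at most $3dN^2$ elements, so still $|J|=o(n)$.

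For each pair $(j,c)$, consider the cube on the coordinates outside $\Pi_{j,c}$. In it, take a set of density at most $\gamma$ meeting all $(d-2)$-dimensional subcubes, and translate this set by a uniformly random vector. Do this independently for different pairs. Let $A_{j,c}\subseteq\F_2^n$ be the preimage of the resulting set under the projection. Then $A_{j,c}$ is invariant under changing coordinates in $\Pi_{j,c}$. For an edge $\varepsilon=\{x,x+e_i\}$ let
$$\sigma(\varepsilon)=\{j\in\Z_3:\ x\in A_{j,\chi_j(i)}\}.$$
This does not depend on which endpoint is called $x$. We have $\Pr(\sigma(\varepsilon)\ne\emptyset)\le3\gamma$ and $\Pr(\sigma(\varepsilon)=\Z_3)\le\gamma^3$.

If $B\subseteq\Pi_{j,c}\cap\Pi_{j+1,c'}$ is a $j$-group, then $A_{j,c}\setminus A_{j+1,c'}$ is a disjoint union of subcubes with direction set $B$. Let $\cP_0$ consist of all these subcubes, for all $j$ and all $j$-groups. An edge $\varepsilon$ whose direction lies in a $j$-group belongs to one of the cubes of that group exactly when
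$$j\in\sigma(\varepsilon)\qquad\text{and}\qquad j+1\notin\sigma(\varepsilon).$$
This holds for exactly one $j\in\Z_3$ if $\sigma(\varepsilon)\notin\{\emptyset,\Z_3\}$, and for no $j$ otherwise. Therefore $\cP_0$ is a packing and covers only edges with $\sigma\neq\emptyset$. It covers all such edges, except for those with $\sigma=\Z_3$ and possibly some with direction in $J$.

Consider a $d$-dimensional subcube with no direction in $J$. Some $\Pi_{j,c}$ contains one or two of its directions. Its projection along $\Pi_{j,c}$ has dimension at least $d-2$, so it has a vertex in $A_{j,c}$. An edge of the subcube at this vertex, with direction in $\Pi_{j,c}$, has $j\in\sigma$.

Extend $\cP_0$ to a maximal packing $\cP$. By the last two paragraphs, each member of $\cP\setminus\cP_0$ has an edge with $\sigma=\Z_3$ or with direction in $J$. Since the members are edge-disjoint,
$$||Q_d||\cdot|\cP|\le|\{\varepsilon:\sigma(\varepsilon)\ne\emptyset\}|+||Q_d||\left(|\{\varepsilon:\sigma(\varepsilon)=\Z_3\}|+|J|2^{n-1}\right).$$
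The right-hand side has expectation at most $(3\gamma+d2^{d-1}\gamma^3+o(1))||Q_n||$.
\end{proof}

\subsection{Small transversals}

No novelty is claimed for the next lemma, which we prove to keep the paper self-contained. The argument combines the random vectors of \cite{EIL} with a union bound over boundedly many local configurations, a device used for hypergraph products in \cite{Pejic}.

\begin{lemma}\label{l:gamma}
For every $d\ge1$, $\gamma_d\le64d^22^{-d}$.
\end{lemma}
\begin{proof}
We may assume that $p=15d^22^{-d}<1$. For a subspace $U\subseteq\F_2^{4d}$ and vectors $w_1,\dots,w_d$ that are independent modulo $U$, call the family of the $2^d$ distinct subspaces $U+\langle w_i:i\in Y\rangle$, $Y\subseteq[d]$, a \emph{frame}. There are at most $2^{20d^2}$ frames. Select each subspace independently with probability $p$. Some frame is missed with probability at most $2^{20d^2}e^{-15d^2}<1/2$. By conditioning, we obtain a random family $\cT$ that meets every frame and contains any given subspace with probability at most $2p$.

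View the vertices of $Q_n$ as subsets of $[n]$. For each multiple $b\ge0$ of $d$, consider the \emph{slab} of vertices $x$ with $b\le|x|<b+2d$. Each $d$-dimensional subcube lies in a slab, and each vertex lies in at most two slabs.

Fix a slab and let $a=\max\{b-d,0\}$. Choose uniform vectors $(u_i,v_i)\in\F_2^a\times\F_2^{4d}$, $i\in[n]$, independently of each other and of $\cT$. Call a vertex $x$ of the slab \emph{bad} if the $u_i$ with $i\in x$ do not span $\F_2^a$, or if the $(u_i,v_i)$ with $i\in x$ are linearly dependent. These events have probability at most $(2^a-1)2^{-|x|}\le2^{-d}$ and $2^{|x|-a-4d}\le2^{-d}$, respectively. Let
$$U(x)=\{v:\ (0,v)\in\langle(u_i,v_i):i\in x\rangle\},$$
and choose $x$ if it is bad or $U(x)\in\cT$.

Suppose that a subcube of the slab, with bottom vertex $x$ and direction set $D$ of size $d$, has no bad vertex. Since $x$ is not bad, each $(u_i,v_i)$ with $i\in D$ is congruent to some $(0,w_i)$ modulo the span of the vectors indexed by $x$. Then $U(x\cup Y)=U(x)+\langle w_i:i\in Y\rangle$ for all $Y\subseteq D$. Since $x\cup D$ is not bad, these subspaces form a frame. Thus every $d$-dimensional subcube contains a chosen vertex. Over all slabs, a given vertex is chosen with probability at most $2(2^{1-d}+2p)\le64d^22^{-d}$.
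\end{proof}

Theorem \ref{t:transfer} and Lemma \ref{l:gamma} give $\kappa_d^+=O(d^22^{-d})+O(d^74^{-d})$. Together with (\ref{e:aky}), this proves the first two assertions of Theorem \ref{t:clumsy}.

\subsection{$d=2$}

We use Pippenger's theorem (see \cite[Section 4.7]{AS}) in the following form. Suppose that a hypergraph of fixed uniformity has maximum degree $O(\Delta)$ and co-degrees $o(\Delta)$, and that almost all of its vertices have degree $(1+o(1))\Delta$, where $\Delta\to\infty$. Then it has a matching covering almost all vertices.

Form a tournament on $\Z_n$ by directing edges from $i$ to $i+1,\dots,i+\lfloor(n-1)/2\rfloor$ and orienting any remaining pairs arbitrarily. Let $N(i)$ be the out-neighbourhood of $i$. Give the edge $\{x,x+e_i\}$ the value $h_i(x)=\sum_{j\in N(i)}x_j\bmod7$, where the $x_j$ are read as the integers $0$ and $1$. Let $M$ be the set of edges with value in $\{1,3,5,6\}$, so that $|M|=(4/7+o(1))||Q_n||$.

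In a square with directions $i$ and $j\in N(i)$, the two $i$-edges have consecutive values and the two $j$-edges have equal values. No two of $0,2,4$ are consecutive modulo $7$, so every square meets $M$. Call the square \emph{useful} if its $i$-edges have values $5$ and $6$, and its $j$-edges have value $1$ or $3$. We count the useful squares through an edge of $M$.
\begin{itemize}
\item For $\{x,x+e_i\}$ of value $5$, their number is $|\{j\in N(i):x_j=0,\ h_j(x)\in\{1,3\}\}|$. For value $6$, replace $x_j=0$ by $x_j=1$.
\item For $\{x,x+e_j\}$ of value $1$ or $3$, where $x_j=0$, their number is $|\{i:j\in N(i),\ h_i(x)=5\}|$.
\end{itemize}
If $j$ and $j'$ have cyclic distance at least $\sqrt n$, then both $N(j)\setminus N(j')$ and $N(j')\setminus N(j)$ have size at least $\sqrt n-2$. For a random $x$, the pair $(h_j(x),h_{j'}(x))$ is then asymptotically uniform on $\Z_7^2$, even after boundedly many coordinates of $x$ are fixed. By Chebyshev's inequality, each of the counts above is $(1+o(1))n/14$ for almost all $x$.

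An edge lies in fewer than $n$ squares, and two edges lie in at most one. Hence some packing of useful squares covers all but $o(||Q_n||)$ edges of $M$. Any square added to it contains one of the uncovered edges of $M$, so it extends to a maximal packing that covers at most $(4/7+o(1))||Q_n||$ edges. This completes the proof of Theorem \ref{t:clumsy}. \qed

\section{Perfect packings in $Q_n$}\label{s:perfect}

In this section we prove Theorem \ref{t:design}. By \cite{Gruslys} we may assume that $r\ge1$. Fix $H\subseteq Q_k^{(r)}$ and write $a_i=a_i(H)$ and $b_i=b_i(H)$. We assume that $b_r$ is a power of two, since otherwise no $Q_n$ is $H$-divisible. All copies of $H$ are isometric.

Call an $r$-uniform hypergraph $F$ on $[m]$ \emph{good} if the $r$-faces of $Q_m$ whose direction sets are edges of $F$ can be partitioned into copies of $H$. Goodness is preserved under relabelling vertices, adding isolated vertices and taking edge-disjoint unions. Our aim is to show that the complete hypergraph $K_n^{(r)}$ is good.

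The \emph{degree} of a vertex set is the number, or the total weight, of the edges containing it. For $0\le i<r$, let $g_i$ be the greatest common divisor of the degrees of all $i$-sets in all good hypergraphs. Most of the work goes into the following lemma.

\begin{lemma}\label{l:main}
There is a non-empty good hypergraph. If $n\ge r$ and $Q_n$ is $H$-divisible, then $g_i$ divides $\binom{n-i}{r-i}$ for all $0\le i<r$.
\end{lemma}

The proof has three parts. In Section \ref{ss:pieces} we partition the faces that have a single direction set. In Section \ref{ss:good} we assemble such partitions into good hypergraphs. This reduces the lemma to a problem about integer combinations of copies of $H$, which we solve in Section \ref{ss:integral}.

\subsection{Affine partitions}\label{ss:pieces}

A \emph{space} is a finite vector space over $\F_2$. Let $\cS$ be the family of direction sets of members of $H$. For $S\in\cS$, the members of $H$ with direction set $S$ are determined by their fixed coordinates, so they form a non-empty set $H_S\subseteq\F_2^{[k]\setminus S}$. The numbers $|H_S|$ have greatest common divisor $b_r$.

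An \emph{$S$-piece} in a space $V$ is the image of $H_S$ under an injective affine map into $V$. The label $S$ is regarded as part of the piece. A \emph{partition} of a space always means a partition into pieces. A partition of a subspace can be repeated on every coset, so it extends to a partition of the whole space with the same proportions of labels.

\begin{lemma}\label{l:extend}
\emph{(a)} Any family of disjoint pieces in a space $V$ extends to a partition of every sufficiently large space containing $V$.

\emph{(b)} Let $S\in\cS$ and $\eta>0$. Every sufficiently large space has a partition in which the proportion of $S$-pieces is at least $1-\eta$.
\end{lemma}
\begin{proof}
We may assume that $\dim V\ge k-r$. Suppose we are given a list of pieces in $V$ whose sizes add up to a power of two $q\ge|V|$. Let $\mathcal W$ be the multiset of all $|V|$ translates of each of them. Every point lies in exactly $q$ members of $\mathcal W$.

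Identify $V$ with an additive subgroup of the field $\F_q$. For each $v\in V$, give the members $T\in\mathcal W$ containing $v$ distinct values $\ell_T(v)\in\F_q$. Let $R$ be the space of polynomials over $\F_q$ of degree less than $|V|$. For each $T\in\mathcal W$ choose $P_T\in R$ with $P_T(v)=\ell_T(v)$ for all $v\in T$. For every polynomial $U$ of degree less than $|V|-1$, the set
$$T_U=\{(v,\ P_T+(X-v)U):\ v\in T\}\subseteq V\times R$$
is the image of $T$ under an injective $\F_2$-affine map, so it is a piece with the same label as $T$.

A point $(v,P)$ lies in $T_U$ if and only if $v\in T$, $\ell_T(v)=P(v)$ and $U=(P-P_T)/(X-v)$. Exactly one pair $(T,U)$ satisfies this. So the sets $T_U$ partition $V\times R$, with the same proportions of labels as in the list. If some listed pieces are pairwise disjoint, we may take $\ell_T=0$ and $P_T=0$ for all of them. The partition then contains these pieces, as $T_0=T\times\{0\}$.

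Every sufficiently large multiple of $b_r$ is a sum of numbers $|H_S|$, and $b_r$ is a power of two. Hence any list can be completed to a list whose total size is a large power of two. This gives (a). For (b), take $q$ large and use a list in which all but boundedly many pieces have label $S$.
\end{proof}

The next lemma uses exchanges in the style of the trades of design theory.

\begin{lemma}\label{l:trade}
Let $z$ be a formal integer combination of pieces in $V$ that covers every point $c$ times, counted with signs. If the space $Y$ is sufficiently large, then the sum of the copies of $z$ in all the cosets $V\times\{y\}$ is an integer combination of partitions of $V\times Y$. The coefficients of this combination add up to $c$.
\end{lemma}
\begin{proof}
The last assertion follows by looking at a single point. A \emph{trade} is the difference of two families, each consisting of disjoint pieces, that have the same union. By Lemma \ref{l:extend}(a), a trade is the difference of two partitions of any sufficiently large space containing it. If $T$ and $U$ are pieces for which all sums $x+y$ with $x\in T$ and $y\in U$ are distinct, then
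$$[T,U]=\sum_{y\in U}(T+y)-\sum_{x\in T}(x+U)$$
is a trade.

Suppose first that $c=0$. We show that $z$ itself is an integer combination of trades in a larger space. Write $z=\sum_{j=1}^p\epsilon_jT_j$ with $\epsilon_j=\pm1$. Work in $V\oplus Y_1\oplus\dots\oplus Y_p$, where $Y_j$ contains a piece $U_j$ with $0\in U_j$. Subtracting $\sum_j\epsilon_j[T_j,U_j]$ from $z$ leaves
$$\sum_j\epsilon_j\Big(\sum_{x\in T_j}(x+U_j)-\sum_{y\in U_j\setminus\{0\}}(T_j+y)\Big).$$
For each $x\in V$, split the indices of the pieces containing $x$ into pairs $(j,l)$ with $\epsilon_j=1$ and $\epsilon_l=-1$. For each such pair subtract $[x+U_j,U_l]$. This replaces $(x+U_j)-(x+U_l)$ by
$$\sum_{y\in U_j\setminus\{0\}}(x+y+U_l)-\sum_{y'\in U_l\setminus\{0\}}(x+y'+U_j).$$
The remaining pieces contain only points of the forms $x+y$, $x+y'$ and $x+y+y'$, where $(j,l)$ is a pair at $x$, $y\in U_j\setminus\{0\}$ and $y'\in U_l\setminus\{0\}$. All these points are distinct, because the sum of spaces is direct. Each of them lies in exactly one positive piece and exactly one negative piece. So what remains is a trade. Thus $z$ is an integer combination of partitions of $V\times Y$ for large $Y$, and so are its translates.

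For general $c$, choose $Y'$ such that $V\times Y'$ has a partition $P$. Copy $z$ into all cosets of $V$ in $V\times Y'$, subtract $cP$, and apply the case $c=0$. The copies of $P$ in the cosets of $V\times Y'$ together form a partition, and the lemma follows.
\end{proof}

\subsection{Good hypergraphs}\label{ss:good}

Let $\Gamma$ be a space of dimension at least $k$. A \emph{type} is a linearly independent $r$-subset $\tau$ of $\Gamma$. A piece or partition \emph{of type $\tau$} is a piece or partition of $\Gamma/\langle\tau\rangle$, with $\tau$ recorded as an additional label.

A \emph{tile} is an injective affine map $\phi:\F_2^k\to\Gamma$. Write $v_s=\phi(e_s)-\phi(0)$. For each $S\in\cS$, the tile maps the members of $H$ with direction set $S$ to an $S$-piece of type $\tau(\phi,S)=\{v_s:s\in S\}$. Conversely, every $S$-piece of any type $\tau$ arises in this way. To see this, lift the affine map defining the piece to $\Gamma$, and send the vectors $e_s$ with $s\in S$ bijectively to $\tau$.

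A \emph{balanced system} assigns integer weights to the tiles and to the partitions of all types, in such a way that every piece gets the same total weight from the tiles as from the partitions. Its \emph{profile} is the weighted $r$-uniform hypergraph $\mu$ on $\Gamma\setminus\{0\}$ in which $\mu(\tau)$ is the total weight of the partitions of type $\tau$.

\begin{lemma}\label{l:positive}
If $\Gamma$ is sufficiently large, there is a balanced system in which every tile and every partition has positive weight.
\end{lemma}
\begin{proof}
Associate with each partition the vector in $\mathbb{R}^{\cS}$ that counts its pieces with each label. By Lemma \ref{l:extend}(b), the all-ones vector lies in the interior of the cone spanned by these vectors. So we can give all partitions positive rational weights such that, for each $S$, the $S$-pieces receive total weight $1$.

Average these weights over the affine group of $\Gamma$. This group is transitive on tiles, and hence on the $S$-pieces of all types. Thus the weight $1$ is now spread uniformly over the $S$-pieces. The uniform distribution on tiles gives the pieces the same weights. It remains to clear denominators.
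\end{proof}

A balanced system may use many partitions of the same type, whereas in a cube each direction set can be used only once. We separate these partitions by a version of the block spreading method of Wilson \cite{W76} and Blanchard \cite{Blanchard}.

\begin{lemma}\label{l:spread}
Let $\mu$ be the profile of a balanced system with non-negative weights. For every sufficiently large prime $q$ there is a good hypergraph $F$ with the following property. For every $I\subseteq\Gamma\setminus\{0\}$ with $|I|<r$, some $|I|$-set has degree in $F$ equal to $\deg_\mu(I)$ times a power of $q$.
\end{lemma}
\begin{proof}
Let $W=\Gamma\setminus\{0\}$ and $D=\binom{|W|-1}{r-1}$. We shall choose disjoint $D$-sets $R_v\subseteq\F_q$ for $v\in W$. Let $R$ be their union, and let $R_\tau=\bigcup_{v\in\tau}R_v$ for each $r$-subset $\tau$ of $W$. For an $\F_q$-valued function $u$ defined at least on $R_\tau$, let $h_\tau(u)$ be the coefficient of $X^{rD-1}$ in the polynomial of degree less than $rD$ that agrees with $u$ on $R_\tau$. Writing $f_v=\prod_{\alpha\in R_v}(X-\alpha)$, we have
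$$h_\tau(u)=\sum_{v\in\tau}\ \sum_{\alpha\in R_v}\frac{u(\alpha)}{f_v'(\alpha)\prod_{w\in\tau\setminus\{v\}}f_w(\alpha)}\;.$$

We claim that the sets $R_v$ can be chosen so that the $h_\tau$ are linearly independent functionals on $\F_q^R$. It suffices that, for each $v$, the $D\times D$ matrix
$$M_v=\Big(\prod_{w\in\tau\setminus\{v\}}f_w(\alpha)^{-1}\Big)_{\tau\ni v,\ \alpha\in R_v}$$
is invertible. Regard the elements of $R$ as indeterminates. Over $\mathbb C$, once the elements of $R_v$ are given distinct values, the monic polynomials $f_w$ of degree $D$ with $w\ne v$ can take arbitrary non-zero values on $R_v$. The rows of $M_v$ are then $D$ distinct monomials, evaluated at $D$ arbitrary points with non-zero coordinates. Distinct monomials are linearly independent, so $\det M_v$ is a non-zero rational function with integer coefficients. Multiply the numerators of these determinants and all differences of two indeterminates. The resulting polynomial is non-zero and does not depend on $q$, so it takes a non-zero value over $\F_q$ when $q$ is large. This proves the claim.

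List the tiles and the partitions, each as many times as its weight. Since the system is balanced, we can match the pieces of the listed tiles bijectively with equal pieces of the listed partitions. Let $P(\phi,S)$ be the listed partition that receives the $S$-piece of the listed tile $\phi$. For each type, give the listed partitions $P$ of that type distinct values $\ell(P)\in\F_q$.

The vertices of $F$ are the pairs $(v,u)$ with $v\in W$ and $u:R_v\to\F_q$. For every listed partition $P$, of type $\tau$ say, and every $u:R_\tau\to\F_q$ with $h_\tau(u)=\ell(P)$, the set $\{(v,u|_{R_v}):v\in\tau\}$ is an edge of $F$. We say that this edge \emph{carries} $P$. Each edge carries exactly one listed partition. All coefficients of $h_\tau$ on $R_\tau$ are non-zero. Hence, for $|I|<r$, a set consisting of one vertex $(v,u)$ for each $v\in I$ has degree $q^{(r-|I|)D-1}\deg_\mu(I)$.

It remains to show that $F$ is good. Let $\pi:\F_2^{V(F)}\to\Gamma$ be the linear map that sends $e_{(v,u)}$ to $v$. By the claim, for each listed tile $\phi$ there is a function $u_\phi:R\to\F_q$ with
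$$h_{\tau(\phi,S)}(u_\phi)=\ell(P(\phi,S))\qquad\text{for all }S\in\cS.$$
For every polynomial $p$ of degree less than $rD-1$ and every $z\in\pi^{-1}(\phi(0))$, take the copy $\psi(H)$, where
$$\psi(x)=z+\sum_{s=1}^kx_se_{\nu(s)},\qquad \nu(s)=\big(v_s,\ (u_\phi+p)|_{R_{v_s}}\big),\qquad v_s=\phi(e_s)-\phi(0).$$
The map $\nu$ is injective and $\pi\circ\psi=\phi$. As $p$ varies, $\nu(S)$ runs exactly once through the edges that carry $P(\phi,S)$. In particular, every face of $\psi(H)$ has an edge of $F$ as its direction set.

Conversely, let $f$ be an $r$-face whose direction set is an edge of $F$, carrying a partition $P$ of type $\tau$. Then $\pi$ maps $f$ bijectively onto a coset of $\langle\tau\rangle$. This coset lies in exactly one piece of $P$, and that piece determines the listed tile $\phi$ and the set $S$. The direction set of $f$ then determines $p$. Exactly one member $f_0$ of $H$ with direction set $S$ has $\phi(f_0)=\pi(f)$. Finally, fix $x\in f_0$. The equation $\psi(f_0)=f$ holds if and only if $\psi(x)$ is the unique vertex of $f$ above $\phi(x)$, and exactly one $z\in\pi^{-1}(\phi(0))$ achieves this. So $f$ lies in exactly one of the chosen copies.
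\end{proof}

For a weighted $r$-uniform hypergraph $\mu$ on $[m]$, let $\widetilde\mu$ be the function on $Q_m^{(r)}$ that assigns to each face the weight of its direction set. We identify a copy of $H$ with its indicator function.

\begin{lemma}\label{l:signed}
There is a non-empty good hypergraph. If $\widetilde\mu$ is an integer combination of copies of $H$ in $Q_m$, then $g_{|I|}$ divides $\deg_\mu(I)$ whenever $|I|<r$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemmas \ref{l:positive} and \ref{l:spread}, with $I=\emptyset$. Applying Lemma \ref{l:spread} with two different primes shows that $g_{|I|}$ divides the degree of $I$ in the profile of any non-negative balanced system. For large $\Gamma$, Lemma \ref{l:positive} shows that every balanced system is a difference of two non-negative ones. So the same divisibility holds for all balanced systems in such $\Gamma$.

Regard the copies of $H$ in the given combination as tiles in $\F_2^m$, and identify each direction $s$ with $e_s$. For every $r$-subset $\tau$ of $[m]$, the pieces of type $\tau$ cover each point of $\F_2^m/\langle\tau\rangle$ exactly $\mu(\tau)$ times, counted with signs. Let $\Gamma=\F_2^m\times Y$ with $Y$ large, and repeat the tiles in every coset $\F_2^m\times\{y\}$. By Lemma \ref{l:trade}, the pieces of type $\tau$ now form an integer combination of partitions with total weight $\mu(\tau)$. This is a balanced system with profile $\mu$.
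\end{proof}

\subsection{Integer combinations}\label{ss:integral}

Odd primes will be handled simply by summing the translates of $H$. Here we deal with the prime $2$, correcting degrees one level at a time as in the theory of integral designs \cite{GJ,W73}. In this subsection, all functions and all coefficients take values in the ring $\Z_{(2)}$ of rationals with odd denominator.

Let $w$ be a function on $Q_n^{(j)}$. For $i\le j$, define $\partial_iw$ on $Q_n^{(i)}$ by $\partial_iw(f)=\sum_{f'\supseteq f}w(f')$. Call $w$ \emph{null} if $j=0$ or $\partial_{j-1}w=0$. For $m\ge n$, the \emph{lift} $w\up$ to $Q_m=Q_n\times Q_{m-n}$ consists of a copy of $w$ in each fibre $Q_n\times\{y\}$, and is zero on all other faces. Lifting commutes with each $\partial_i$.

An \emph{octahedral hypergraph} of uniformity $i$ is given by $i$ disjoint pairs $\{s_t,s'_t\}$. Its edges are the sets with one element from each pair, and the weight of an edge is $-1$ raised to the number of its primed elements. We need the following theorem of Graver and Jurkat \cite{GJ}: an integer-weighted $i$-uniform hypergraph in which all $(i-1)$-sets have degree zero is an integer combination of octahedral hypergraphs. By clearing denominators, the same holds over $\Z_{(2)}$.

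Given a $2i$-dimensional subcube of $Q_n$ and an octahedral hypergraph on its directions, assign to each $i$-face of the subcube the weight of its direction set, and assign zero to all other $i$-faces. We call this function an \emph{$i$-torus}. It is supported on the products of edges in a product of $i$ squares. A $0$-torus is the indicator function of a vertex. Every torus is null, and its lift is a sum of tori.

\begin{lemma}\label{l:null}
If $w$ is a null function on $Q_n^{(i)}$, then some lift of $w$ is a combination of $i$-tori.
\end{lemma}
\begin{proof}
Call the directions in $[n]$ old and all others new. We prove the statement for all null functions $w$ on $Q_m^{(i)}$, $m\ge n$, that are invariant under translations in the new directions. We use induction on the largest number $p$ of old directions of a face in the support of $w$.

For $f\in Q_n^{(p)}$ and an $(i-p)$-set $A$ of new directions, let $\mu_f(A)$ be the common value of $w$ on the faces $f\times f'$ in which $f'$ has direction set $A$. Since $w$ is null and vanishes on faces with $p+1$ old directions, all $(i-p-1)$-sets have degree zero in $\mu_f$. So $\mu_f$ is a combination of octahedral hypergraphs. This is trivially true also when $p=i$.

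Lift $w$ by adding $p$ further new directions. Fix $f$ and an octahedral hypergraph $O$ in the combination for $\mu_f$. Pair the directions of $f$ with the added directions, taking the latter as the primed elements. Together with the pairs of $O$, this gives $i$ pairs. Sum the corresponding tori over all subcubes $f\times f''$ that have these $2i$ directions. The sum is null and is invariant in the new directions. On a face $f\times f'$ it equals the weight in $O$ of the direction set of $f'$. All other faces in its support have fewer than $p$ old directions.

Subtracting the appropriate multiples of these sums, for all $f$ and $O$, decreases $p$. If $p=0$, it leaves the zero function.
\end{proof}

The next lemma plays the role of the modular covers used for vertex partitions in \cite{Gruslys,GLTo}.

\begin{lemma}\label{l:one}
Let $\rho$ be a non-negative integer function on a space $V$ that takes an odd value. For some $j$, the constant function $1$ on $V^j$ is a combination of translates of $\rho$ placed on axis-parallel copies of $V$ and extended by zero.
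\end{lemma}
\begin{proof}
Let $\Lambda_j$ be the set of such combinations. If $g\in\Lambda_1$, then $g(x_l)$ multiplied by any function of the other $j-1$ variables lies in $\Lambda_j$. Summing all translates of $\rho$ shows that the constant $\sigma=\sum_x\rho(x)>0$ lies in $\Lambda_1$.

Start with $g=\rho$. As long as $g$ is not constant modulo $2$, choose $v\in V$ such that $g(x)+g(x+v)$ is odd for some $x$, and replace $g$ by this function. Each step enlarges the group of translations that fix $g$ modulo $2$. So we reach a function $g\in\Lambda_1$ all of whose values are odd.

Let $p=\prod_{l<j}(1-g(x_l))$. Expanding the product shows that $1-p\in\Lambda_j$. The function $p$ does not depend on $x_j$ and is divisible by $2^{j-1}$. For large $j$, the function $p/\sigma$ therefore takes values in $\Z_{(2)}$, and $p=(p/\sigma)\sigma\in\Lambda_j$. Hence $1\in\Lambda_j$.
\end{proof}

\begin{lemma}\label{l:torus}
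Let $0\le i\le r$ and let $T$ be an $i$-torus in $Q_n$. In every sufficiently large cube there is a combination $w$ of copies of $H$ with $\partial_iw=a_iT\up$.
\end{lemma}
\begin{proof}
Some $i$-face of $Q_k$ lies in an odd multiple of $a_i$ members of $H$. We may assume that its direction set is $[i]$. Let $V=\F_2^{k-i}$, and let $H'$ be the set of $(r-i)$-faces $f'$ of $V$ with $Q_i\times f'\in H$. Then $\rho=\partial_0H'/a_i$ satisfies the hypothesis of Lemma \ref{l:one}. So there are embeddings $\iota$ of $V$ as a subcube of some $V^j$, and coefficients $c_\iota$, such that $\sum_\iota c_\iota\,\partial_0(\iota H')$ is the constant $a_i$.

The subcube carrying $T$ is a product $Z_1\times\dots\times Z_i$ of squares. The value of $T$ on a product of edges $\varepsilon_1\times\dots\times\varepsilon_i$ is the product of their signs, where the signs alternate around each square. Given such a product and an embedding $\iota$, embed $Q_k=Q_i\times V$ in $Q_n\times V^j$ as follows. For $t\le i$, send the values $0$ and $1$ of $x_t$ to the even and the odd endpoint of $\varepsilon_t$ in $Z_t$. On $V$, use $\iota$.

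For fixed $\iota$, sum the resulting $4^i$ copies of $H$ with the signs given by $T$. If a member of $H$ lacks some direction $t\le i$, then its images cancel in pairs, because the two edges at a vertex of $Z_t$ have opposite signs. The sum is therefore the product function $T\otimes\iota H'$.

Since $T$ is null, $\partial_lT=0$ for all $l<i$. Hence $\partial_i(T\otimes\iota H')=T\otimes\partial_0(\iota H')$. Thus $w=\sum_\iota c_\iota\,T\otimes\iota H'$ has the required property, and so do its lifts.
\end{proof}

\begin{lemma}\label{l:integral}
Let $w$ be a function on $Q_n^{(r)}$ such that $\partial_iw/a_i$ takes values in $\Z_{(2)}$ for all $0\le i\le r$. Then some lift of $w$ is a combination of copies of $H$.
\end{lemma}
\begin{proof}
The hypothesis is preserved by lifting and by subtracting combinations of copies of $H$. Using these operations, we make $\partial_iw=0$ for $i=0,1,\dots,r$ in turn.

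Suppose that $i=0$, or that $\partial_{i-1}w=0$. Then $\partial_iw/a_i$ is null, since $\partial_{i-1}\partial_iw=(r-i+1)\partial_{i-1}w$ for $i\ge1$. By Lemma \ref{l:null}, after lifting it is a combination of $i$-tori. By Lemma \ref{l:torus}, after lifting again we can subtract a combination of copies of $H$ so that $\partial_iw=0$. At the end we have $w=\partial_rw=0$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma \ref{l:main}]
A non-empty good hypergraph exists by Lemma \ref{l:signed}. Let $Q_n$ be $H$-divisible and let $0\le i<r$.

The sum of all $2^k$ translates of $H$ in $Q_k$ is $\widetilde\mu$, where $\mu(S)=2^r|H_S|$ for $S\in\cS$ and $\mu$ is zero elsewhere. By Lemma \ref{l:signed}, $g_i$ divides $2^rb_i$. By (\ref{e:div}), it therefore divides $2^n\binom{n-i}{r-i}$.

By (\ref{e:div}) again, Lemma \ref{l:integral} applies to the constant function $1$ on $Q_n^{(r)}$. So for some odd $c$, the function $c\cdot1\up$ is an integer combination of copies of $H$. This function is $\widetilde\mu$, where now $\mu$ equals $c$ on the $r$-subsets of $[n]$ and is zero elsewhere. By Lemma \ref{l:signed}, $g_i$ divides $c\binom{n-i}{r-i}$. Since $c$ and $2^n$ are coprime, $g_i$ divides $\binom{n-i}{r-i}$.
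\end{proof}

For $r$-uniform hypergraphs $F$ and $G$, say that $G$ is \emph{$F$-divisible} if, for each $0\le i<r$, the greatest common divisor of the degrees of the $i$-sets in $F$ divides the degree of every $i$-set in $G$. We use the following special case of the main theorem of \cite{GKLO}. It is trivial for $r=1$.

\begin{theorem}[Glock, K\"uhn, Lo and Osthus]\label{t:gklo}
Fix a non-empty $r$-uniform hypergraph $F$ and a constant $C$. For all sufficiently large $n$, every $F$-divisible hypergraph obtained from $K_n^{(r)}$ by deleting at most $C$ edges is an edge-disjoint union of copies of $F$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:design}]
Necessity was noted in Section \ref{s:intro}. For sufficiency, take a vertex-disjoint union of finitely many good hypergraphs to obtain a non-empty good hypergraph $F_0$ in which, for each $1\le i<r$, the degrees of the $i$-sets have greatest common divisor $g_i$.

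The edge numbers of good hypergraphs are closed under addition and have greatest common divisor $g_0$. So we can fix a finite list of good hypergraphs whose edge numbers represent every multiple of $g_0$ modulo $||F_0||$. Neither $F_0$ nor this list depends on $n$.

Let $n$ be large and let $Q_n$ be $H$-divisible. By Lemma \ref{l:main}, some $F_1$ on the list has $||F_1||\equiv\binom nr\pmod{||F_0||}$. Delete a copy of $F_1$ from $K_n^{(r)}$. For $1\le i<r$, the degrees of the $i$-sets are multiples of $g_i$ in $F_1$ by definition, and in $K_n^{(r)}$ by Lemma \ref{l:main}. Hence the remaining hypergraph is $F_0$-divisible. By Theorem \ref{t:gklo}, it is an edge-disjoint union of copies of $F_0$. Thus $K_n^{(r)}$ is good, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:some}]
For $i=r$, the conditions (\ref{e:div}) say only that $b_r(H)$ divides $2^{n-r}$. The other conditions hold whenever $n-r+1$ is a multiple of $r!\prod_{i<r}a_i(H)b_i(H)$. This gives the first assertion.

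For the second, let $H^*$ consist of $t$ copies of $H$ and one further $r$-face, all on pairwise disjoint sets of directions. Then $b_r(H^*)=1$. So for large $n$, some $Q_m^{(r)}$ with $n-O(1)\le m\le n$ can be partitioned into copies of $H^*$. Repeat this partition in every fibre $Q_m\times\{y\}$ of $Q_n$. The resulting copies of $H$ cover all but a proportion $1/(t|H|+1)+O(1/n)$ of $Q_n^{(r)}$, and $t$ is arbitrary.
\end{proof}

\end{document}
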